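\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Div}{div}

\title{\textbf{Compact Symplectic Manifolds that can be quantized\\ by Drinfel'd Twists}}
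\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

We classify, in every dimension and up to symplectomorphism, the connected compact symplectic manifolds that carry a star product induced by a Drinfel'd twist on a real Lie algebra. They are the quotients of solvable Lie groups with a left-invariant symplectic form by cocompact discrete groups of left translations, where a translation may be combined with sign changes on abelian ideals. The signs can not be dispensed with. In dimension four the manifolds that occur are exactly the orientable $2$-torus bundles over the $2$-torus. For complex Lie algebras we prove that the symplectic form is exact on the universal cover, which rules out $\mathbb{CP}^n$ for every twist. On the other hand, every closed symplectic surface of positive genus does carry a complex twist star product.

\section{Introduction}

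\subsection*{Deformation Quantization}

Let $(M,\omega)$ be a symplectic manifold with Poisson bivector $\Pi$. A \emph{star product} \cite{BFFLS} is an associative $\R[[\hbar]]$-bilinear product $f\star g=fg+\sum_{k\geq1}\hbar^kC_k(f,g)$ on $C^\infty(M)[[\hbar]]$ with unit $1$, where the $C_k$ are bidifferential operators and $C_1(f,g)-C_1(g,f)=\{f,g\}$. Every symplectic manifold has one \cite{Fedosov}. The question we study is whether one can be produced from a symmetry of $M$.

\subsection*{Drinfel'd Twists}

A \emph{twist} on a real Lie algebra $\lie g$ is an element $\mathcal F=1\otimes1+\hbar\mathcal F_1+\dots$ of $(\mathcal U(\lie g)\otimes\mathcal U(\lie g))[[\hbar]]$ with
\[
\mathcal F_{12}\,(\Delta\otimes1)\mathcal F=\mathcal F_{23}\,(1\otimes\Delta)\mathcal F,\qquad(\epsilon\otimes1)\mathcal F=(1\otimes\epsilon)\mathcal F=1.
\]
A star product is a \emph{twist star product} if $f\star g=\mathrm m(\mathcal F^{-1}\rhd(f\otimes g))$ for some twist and some $\mathcal U(\lie g)[[\hbar]]$-module algebra structure $\rhd$ on $C^\infty(M)[[\hbar]]$. Here $\mathrm m$ is the pointwise product. This is the definition of \cite{Weber}, and it is in force everywhere except in Section~\ref{sec:complex}.

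Weber \cite{Weber} and Bieliavsky, Esposito, Waldmann and Weber \cite{BEWW} showed that a connected compact symplectic manifold with a twist star product is a homogeneous space. They deduced that the torus is the only closed surface with such a product. D'Andrea and Weber \cite{DW} found an obstruction in equivariant line bundles, which excludes $\mathbb{CP}^n$ for twists based on $\lie{gl}_{n+1}(\C)$. These results are collected in \cite{WeberPhD}. In the positive direction, Drinfel'd's quantization of $r$-matrices \cite{Drinfeld} applies to the quotients of a Lie group with a left-invariant symplectic form by its lattices. We show that these quotients, after one modification, are the complete list.

Let $L$ be a simply connected solvable Lie group with a left-invariant symplectic form $\Omega$. Suppose we are given, for some $m\geq0$,
\begin{enumerate}
\item an $\Omega$-orthogonal decomposition $\lie l=\lie l_0\oplus\lie j_1\oplus\dots\oplus\lie j_m$ in which the $\lie j_k$ are abelian ideals,
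\item Lie group homomorphisms $\chi_1,\dots,\chi_m\colon L\to\R$ whose differentials vanish on $\lie j_1\oplus\dots\oplus\lie j_m$.
\end{enumerate}
Then $\lie l_0$ is a subalgebra, being the orthogonal space of an ideal. Hence the map that is $-1$ on $\lie j_k$ and $+1$ on the other summands defines an automorphism $\varepsilon_k$ of $L$. It preserves $\Omega$ and $\chi_1,\dots,\chi_m$. For $\gamma\in L$ with $\chi_1(\gamma),\dots,\chi_m(\gamma)\in\Z$ put
\begin{equation}\label{eq:T}
T_\gamma(x)=\gamma\cdot\big(\varepsilon_1^{\chi_1(\gamma)}\cdots\varepsilon_m^{\chi_m(\gamma)}\big)(x),\qquad x\in L.
\end{equation}
The maps $T_\gamma$ form a group of symplectomorphisms of $L$. It acts freely, since $T_\gamma(x)=x$ forces all $\chi_k(\gamma)$ to vanish.

\begin{definition}
A \emph{signed solvmanifold} is a compact symplectic manifold $\Gamma\backslash L$, where $\Gamma$ is a properly discontinuous group of maps of the form \eqref{eq:T}.
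\end{definition}

For $m=0$ this is the quotient of $L$ by a lattice.

\begin{maintheorem}
For a connected compact symplectic manifold $(M,\omega)$ the following are equivalent.
\begin{enumerate}
\item There is a twist star product on $M$ deforming $\omega$.
\item The bivector $\Pi$ is the image of an $r$-matrix under an action of a real Lie algebra.
\item $(M,\omega)$ is symplectomorphic to a signed solvmanifold.
\end{enumerate}
\end{maintheorem}

The equivalence of i.) and ii.) is known. The new statement is their equivalence with iii.). It implies that $M$ is aspherical with polycyclic fundamental group, and in dimension two it reduces to the main theorem of \cite{Weber}. Along the way we prove that the Lie algebra responsible for $\Pi$ is always unimodular and solvable (Theorem~\ref{thm:solvable}).

\subsection*{Outlook}

The Main Theorem decides which manifolds have a twist star product. It does not say which equivalence classes of star products on such a manifold come from twists. The answer also depends on the ground field. For complex Lie algebras we obtain an obstruction in all dimensions (Theorem~\ref{thm:cobs}) and a complete answer for surfaces (Theorem~\ref{thm:csurf}), where the obstruction for genus $g>1$ disappears. We do not classify complex twists in higher dimensions.

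\subsection*{Organization}

Section~\ref{sec:trans} treats isotropy algebras of compact homogeneous spaces, and Section~\ref{sec:symp} contains the algebra of symplectic Lie algebras that we need. In Section~\ref{sec:twist} we quantize signed solvmanifolds. Section~\ref{sec:main} combines these tools to prove the Main Theorem. Four-manifolds, examples and complex twists follow in Section~\ref{sec:ex}.

\section{Transitive Actions on Compact Manifolds}\label{sec:trans}

The goal of this section is a criterion for an isotropy algebra to be unimodular. No symplectic structure is involved yet. Throughout, $G$ is a simply connected Lie group and $H$ is a closed subgroup such that $H\backslash G$ is compact and $\lie h$ contains no non-zero ideal of $\lie g$. We write $\lie r$ for the radical, $\lie n$ for the nilradical and $N$ for the connected subgroup belonging to $\lie n$. Recall that $[\lie g,\lie r]\subseteq\lie n$. A superscript $0$ denotes the identity component in the usual topology. A \emph{solvmanifold} is a homogeneous space of a connected solvable Lie group.

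\begin{theorem}[Mostow \cite{Mostow}, see also \cite{Auslander}]\label{thm:mostow}\leavevmode
\begin{enumerate}
\item If $G$ is solvable, then $H^0\subseteq N$, the space $(N\cap H)\backslash N$ is compact and $NH$ is closed.
\item Compact solvmanifolds have polycyclic fundamental groups, and two of them with isomorphic fundamental groups are diffeomorphic.
\end{enumerate}
\end{theorem}

Fix a Levi subalgebra $\lie s$ with restricted root decomposition $\lie s=\lie m\oplus\lie a\oplus\bigoplus_\beta\lie s_\beta$, see \cite[Chapter~VI]{Knapp}. The elements of $\lie m$ have purely imaginary eigenvalues on $\lie s$. The sum $\lie v$ of the positive root spaces is generated by the simple root spaces. The next lemma is a classical argument going back to Borel and Tits \cite{BT}; compare also \cite{BDRZ}.

\begin{lemma}\label{lem:normalizer}
After replacing $H$ by a conjugate, the normalizer $\lie p$ of $\lie h$ contains $\lie a+\lie v+\lie n$. In particular, $\lie n$ normalizes every conjugate of $\lie h$. Moreover, $\tr(\ad w|_{\lie p/\lie h})=0$ for all $w\in\lie p$.
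\end{lemma}

\begin{proof}
The conjugates of $\lie h$ form a compact subset $\mathcal O$ of a Grassmannian. The algebra $\lie b=\lie a+\lie v+\lie n$ is solvable and acts on $\lie g$ with real eigenvalues. Choose subalgebras $0=\lie b_0\subset\lie b_1\subset\dots\subset\lie b$, each an ideal of codimension one in the next. Let $o\in\mathcal O$ be fixed by $\lie b_i$ and let $x\in\lie b_{i+1}\setminus\lie b_i$. Since the eigenvalues are real, the Pl\"ucker embedding shows that $\lim_{t\to\infty}e^{t\ad x}o$ exists. The limit lies in $\mathcal O$ and is fixed by $\lie b_{i+1}$. By induction $\lie b$ has a fixed point in $\mathcal O$.

If $P$ is the normalizer of $H^0$ in $G$, then $H/H^0$ is a discrete cocompact subgroup of $P/H^0$. So $P/H^0$ is unimodular, which is the last claim.
\end{proof}

\begin{proposition}\label{prop:isotropy}
If $\lie g$ has no non-zero semisimple ideal, then $\lie h$ is unimodular.
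\end{proposition}

\begin{proof}
We use twice the following observation. If $F\subseteq\lie h$ is a subspace such that $\lie g$ is the sum of $F$ and the normalizer of $F$, then $F$ generates a subalgebra that is an ideal of $\lie g$. Hence $F=0$.

Choose $H$ as in Lemma~\ref{lem:normalizer}. Then $\lie h$ is a sum of weight spaces for $\lie a$, and elements of non-zero weight are $\ad$-nilpotent. So it suffices to prove $\tr(\ad h|_{\lie h})=0$ for $h\in\lie h$ of weight zero. Write $h=h_{\lie m}+h_{\lie a}+h_{\lie r}$ with components in $\lie m$, $\lie a$ and $\lie r$.

\emph{Step 1: $h_{\lie a}=0$.} Suppose that $\alpha(h_{\lie a})\neq0$ for a simple root $\alpha$. Let $\lie s'$ be the simple ideal of $\lie s$ to which $\alpha$ belongs. Let $w\in\lie a\cap\lie s'$ be the element on which $\alpha$ is $1$ and the other simple roots vanish. For a $w$-stable space $F$ let $F_+$ and $F_-$ be the sums of the eigenspaces with positive and negative eigenvalues. Then $\lie s_+\subseteq\lie s'$ is the ideal of $\lie v$ generated by $\lie s_\alpha$.

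On a non-trivial irreducible $\lie s'$-module the lowest eigenvalue of $w$ is negative, because $w$ acts as a non-zero traceless operator. By the Poincar\'e-Birkhoff-Witt theorem the lowest eigenspace generates the module under $\lie s_+$. Thus, for finite-dimensional $\lie s'$-modules,
\begin{equation}\label{eq:modules}
F=F_-+\lie s_+F\ \text{ if $F$ has no trivial summand},\qquad F_+\subseteq\lie s_+F\ \text{ for every $F$}.
\end{equation}

Modulo $\lie n$, the element $h$ acts on $\lie s_\alpha$ by the invertible operator $\alpha(h_{\lie a})+\ad h_{\lie m}$. Since $[h,\lie s_\alpha]\subseteq\lie h$, we get $\lie s_\alpha\subseteq\lie h+\lie n$. As $\lie v$ normalizes $\lie h+\lie n$, it follows that $\lie s_+\subseteq\lie h+\lie n$. For the terms $\lie n^k$ of the lower central series, \eqref{eq:modules} now gives
\[
\lie n^k_+\subseteq[\lie s_+,\lie n^k]\subseteq[\lie h,\lie n^k]+\lie n^{k+1}\subseteq\lie h+\lie n^{k+1}.
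\]
All these spaces are $w$-stable, so $\lie n^k_+\subseteq\lie h+\lie n^{k+1}_+$. Since $\lie n$ is nilpotent we obtain $\lie n_+\subseteq\lie h$, and then $\lie s_+\subseteq\lie h+\lie n_+=\lie h$. Thus $\lie g_+=\lie s_+\oplus\lie n_+$ lies in $\lie h$, and $w$ has no positive eigenvalue on $\lie p/\lie h$. Its trace there is zero, so it has no negative eigenvalue either. Hence $\lie n_-\subseteq\lie h$.

Now take $F=[\lie s',\lie r]\subseteq\lie n$. By \eqref{eq:modules} we have $F=F_-+[\lie s_+,F]\subseteq\lie h$. The algebra $\lie g$ is the sum of $F$, of $\lie s'$ and of the centralizer of $\lie s'$, and the last two normalize $F$. So $F=0$ and $\lie s'$ is an ideal of $\lie g$. This contradicts the hypothesis.

\emph{Step 2.} By Step 1 the eigenvalues of $\ad h$ on $\lie g/\lie n$ are purely imaginary. Decompose $\lie g=\lie g'\oplus F$ into real sums of generalized eigenspaces of $\ad h$, where $\lie g'$ belongs to the purely imaginary eigenvalues and $F$ to all others. Then $F\subseteq\lie n\subseteq\lie p$, so $F=[h,F]\subseteq\lie h$. Since $\lie g'$ normalizes $F$, we get $F=0$. Therefore the real number $\tr(\ad h|_{\lie h})$ is purely imaginary, so it vanishes.
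\end{proof}

\section{Symplectic Lie Algebras and $r$-Matrices}\label{sec:symp}

We first recall the link between $r$-matrices and symplectic forms. Then we describe how to change the product of a symplectic Lie group without changing its symplectic form. The last part shows where the signs in \eqref{eq:T} come from.

\subsection{Non-degenerate $r$-Matrices}

An \emph{$r$-matrix} is a skew tensor $r=\sum r^{ij}e_i\otimes e_j\in\lie g\otimes\lie g$ with
\begin{equation}\label{eq:cyb}
\sum r^{ij}r^{kl}\big([e_i,e_k]\otimes e_j\otimes e_l+e_i\otimes[e_j,e_k]\otimes e_l+e_i\otimes e_k\otimes[e_j,e_l]\big)=0.
\end{equation}
Put $r^\sharp\alpha=r(\alpha,\cdot)$. A non-degenerate skew tensor $r$ is an $r$-matrix if and only if the form $\Omega$ defined by $\Omega(r^\sharp\alpha,r^\sharp\beta)=r(\alpha,\beta)$ is closed \cite[Proposition~3.3]{ES}, that is,
\begin{equation}\label{eq:closed}
\Omega([x,y],z)+\Omega([y,z],x)+\Omega([z,x],y)=0.
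\end{equation}
Then $(\lie g,\Omega)$ is called a \emph{symplectic Lie algebra}. We use the same letter for $\Omega$ and for the left-invariant form it defines on a Lie group. Adjoints refer to $\Omega$, so $\Omega(Bx,y)=\Omega(x,B^*y)$.

By \eqref{eq:closed} the orthogonal space of an ideal is a subalgebra. Also, a symplectic Lie algebra has no non-zero semisimple ideal. Indeed, such an ideal $\lie s=[\lie s,\lie s]$ has a complementary ideal, which is orthogonal to $\lie s$ by \eqref{eq:closed}. So $\lie s$ would be symplectic, which is impossible \cite[Proposition~2.4]{BEWW}. Finally, we need the following result.

\begin{theorem}[Chu \cite{Chu}]\label{thm:chu}
A unimodular real symplectic Lie algebra is solvable.
\end{theorem}

\subsection{Changing the Product}

Let $(\lie g,\Omega)$ be symplectic with simply connected group $G$. Let $p\colon\lie g\to V$ be a homomorphism to an abelian Lie algebra, and write $p\colon G\to V$ for the group homomorphism as well. We call a linear map $\delta\colon V\to\operatorname{Der}(\lie g)$ \emph{admissible} if the derivations $\delta(v)$ commute, are skew-adjoint and satisfy $p\circ\delta(v)=0$. In this case
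\begin{equation}\label{eq:mod}
a*b=a\cdot e^{\delta(p(a))}(b)
\end{equation}
is a second Lie group structure $G_\delta$ on the manifold $G$, namely that of the graph of $p$ in $G\rtimes V$. Its bracket is $[x,y]+\delta(px)y-\delta(py)x$. The left translations of $G_\delta$ preserve the left-invariant form $\Omega$ of $G$. So the two groups carry the same left-invariant symplectic form. The map $-\delta$ is admissible for $G_\delta$, and $(G_\delta)_{-\delta}=G$.

The next lemma adapts the nilshadow construction \cite{Auslander} to $\Omega$. The first paragraph of its proof is a form of the completeness theorem of Lichnerowicz and Medina \cite{LM}.

\begin{lemma}\label{lem:shadow}
Let $(\lie g,\Omega)$ be unimodular and solvable, and let $p\colon\lie g\to V=\lie g/\lie n$ be the projection. There are a Cartan subalgebra $\lie c$ and an admissible map $\delta$ such that $\delta(pc)$ is the semisimple part of $\ad c$ for all $c\in\lie c$.
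\end{lemma}

\begin{proof}
The group $G$ acts on the affine space $\Omega+\D\lie g^*$. The infinitesimal action at $\Omega'$ is $x\mapsto\pm\D(\Omega'(x,\cdot))$, so every non-degenerate $\Omega'$ has an open orbit. By unimodularity the top exterior power of $\Omega'$ is constant on the open orbit of $\Omega$. It is polynomial in $\Omega'$, so it is constant everywhere. Hence all orbits are open, and the action is transitive.

Let $\lie c$ be any Cartan subalgebra. The semisimple parts $(\ad c)_s$, $c\in\lie c$, are commuting derivations. They depend linearly on $c$, vanish for $c\in\lie n$ and have image in $[\lie g,\lie g]\subseteq\lie n$. Since $\lie g=\lie c+\lie n$, they define a map $\delta$ that has all the required properties except possibly skew-adjointness.

On $\Lambda^2\lie g^*$ the action of $(\ad c)_s$ is a polynomial without constant term in the action of $\ad c$. So it maps closed forms to exact forms. By semisimplicity, $\Omega$ is the sum of an exact form and a form $\Omega_0$ annihilated by all $(\ad c)_s$. The first paragraph gives $g\in G$ with $\Omega_0=\Omega(\Ad_g\cdot,\Ad_g\cdot)$. Now replace $\lie c$ by $\Ad_g\lie c$.
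\end{proof}

\subsection{Self-adjoint Derivations and Signs}

\begin{lemma}\label{lem:selfadjoint}
If $B$ is a self-adjoint derivation of a symplectic Lie algebra, then $[Bx,By]=0$ for all $x,y$. Consequently, every polynomial in $B$ without constant term is a self-adjoint derivation.
\end{lemma}

\begin{proof}
A trilinear form that is symmetric in one pair of arguments and skew in another pair vanishes. Put $f(x,y,z)=\Omega([Bx,y],z)$. We have
\[
\Omega([y,z],Bx)=\Omega(B[y,z],x)=f(y,z,x)-f(z,y,x).
\]
So \eqref{eq:closed} for $Bx,y,z$ reads $f(x,y,z)-f(z,y,x)=f(x,z,y)-f(y,z,x)$. The left side is therefore symmetric in $y,z$ and skew in $x,z$, and it vanishes. Thus $\Omega([Bx,By],z)=f(x,By,z)$ is symmetric in $x,z$ and skew in $x,y$, and it vanishes too. The Leibniz formula now reduces to $B^k[x,y]=[B^kx,y]+[x,B^ky]$.
\end{proof}

We use the following facts on a Lie group $\mathcal Z$ with finitely many components \cite[Chapter~XV]{Hochschild}. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate. A maximal compact subgroup $\mathcal K$ meets every component, and $\mathcal K\cap\mathcal Z^0=\mathcal K^0$. It follows that $\mathcal K$ intersects every closed normal subgroup with finitely many components in a maximal compact subgroup. Applying this to $\mathcal Z\rtimes\Z/2$, we see that every involution of $\mathcal Z$ preserves some maximal compact subgroup.

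\begin{proposition}\label{prop:signs}
Let $(\lie u,\Omega)$ be a symplectic Lie algebra, $p\colon\lie u\to V$ a homomorphism to an abelian Lie algebra and $\Lambda\subset V$ a lattice. Let $v\mapsto\psi(v)$ be a real analytic family of Lie algebra endomorphisms of $\lie u$, indexed by $V$, such that
\[
\psi(0)=1,\qquad\psi(v)^*=\psi(-v),\qquad p\circ\psi(v)=p.
\]
Assume that for $\lambda\in\Lambda$ the map $\psi(\lambda)$ is semisimple and $\psi(v+\lambda)=\psi(v)\psi(\lambda)=\psi(\lambda)\psi(v)$ for all $v$. Then there are
\begin{enumerate}
\item an orthogonal decomposition $\lie u=\lie u_0\oplus\lie j_1\oplus\dots\oplus\lie j_m$ with abelian ideals $\lie j_k\subseteq\ker p$,
\item an admissible map $\delta'\colon V\to\operatorname{Der}(\lie u)$ whose values preserve all summands,
\item linear forms $\ell_1,\dots,\ell_m$ on $V$ with integer values on $\Lambda$,
\end{enumerate}
such that $\psi(\lambda)=e^{\delta'(\lambda)}\varepsilon_1^{\ell_1(\lambda)}\cdots\varepsilon_m^{\ell_m(\lambda)}$ for all $\lambda\in\Lambda$. Here $\varepsilon_k$ is $-1$ on $\lie j_k$ and $+1$ on the other summands.
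\end{proposition}

\begin{proof}
Let $\mathcal A$ be the real algebraic group of all $a\in\mathrm{GL}(\lie u)$ such that both $a$ and $a^*$ are automorphisms, commute with $\psi(\Lambda)$ and preserve $p$. It contains $\psi(v)$ for small $v$, and it contains $\psi(\Lambda)$ as a central subgroup of symplectic maps. The involution $\theta(a)=(a^*)^{-1}$ splits $\Lie\mathcal A$ into skew-adjoint and self-adjoint elements. By Lemma~\ref{lem:selfadjoint}, polynomials without constant term in a self-adjoint element of $\Lie\mathcal A$ lie in $\Lie\mathcal A$ again.

Choose a self-adjoint idempotent $E\in\Lie\mathcal A$ of maximal rank, possibly $E=0$. Put $\lie u_0=\ker E$ and $\lie j=\operatorname{im}E$. As $E$ is a derivation with eigenvalues in $\{0,1\}$, the space $\lie u_0$ is a subalgebra and $\lie j$ is an abelian ideal. The two are orthogonal, and $\lie j\subseteq\ker p$. Let $\mathcal Z$ be the centralizer of $E$ in $\mathcal A$. It is $\theta$-stable and contains $\psi(\Lambda)$. Let $R$ denote restriction to $\lie u_0$, on $\mathcal Z$ and on its Lie algebra.

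\emph{Step 1: if $B\in\Lie\mathcal Z$ is self-adjoint, then $R(B)$ is nilpotent.} We have $2BE=(B+E)^2-B^2-E^2$, so $B'=B-BE$ is a self-adjoint element of $\Lie\mathcal A$. It vanishes on $\lie j$ and equals $B$ on $\lie u_0$. The projection $E'$ onto the sum of its generalized eigenspaces for non-zero eigenvalues is a polynomial in $B'$ without constant term. So $E+E'$ is a self-adjoint idempotent in $\Lie\mathcal A$, and maximality gives $E'=0$.

\emph{Step 2: $R(\psi(\Lambda))\subseteq R(\mathcal Z^0)$.} Skew-adjoint elements of $\Lie\mathcal Z$ are traceless on $\lie u_0$, and so are self-adjoint ones by Step 1. Hence $R(\mathcal Z^0)$ is the identity component of a real algebraic subgroup $\mathcal R$ of $\mathrm{SL}(\lie u_0)$. In particular, $\mathcal R$ is Zariski closed in $\operatorname{End}(\lie u_0)$.

The eigenvalues of $\ad E$ on $\Lie\mathcal A$ lie in $\{1,0,-1\}$. So for small $v$ we can write $\psi(v)=e^{X}ze^{X'}$, where $z\in\mathcal Z^0$, the map $X$ has image in $\lie j$ and $X'$ vanishes on $\lie u_0$. Then
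\[
\psi_0(v):=(1-E)\psi(v)|_{\lie u_0}=R(z).
\]
By analyticity $\psi_0(v)\in\mathcal R$ for all $v\in V$, and by connectedness $\psi_0(V)\subseteq R(\mathcal Z^0)$. For $\lambda\in\Lambda$ we have $\psi_0(\lambda)=R(\psi(\lambda))$.

\emph{Step 3: logarithms on $\lie u_0$.} Let $(\lambda_s)$ be a basis of $\Lambda$. Write $\psi(\lambda_s)=b_se^{Y_s}$ for the decomposition into elliptic and hyperbolic parts. Since $\mathcal Z$ and the symplectic group are algebraic, $b_s\in\mathcal Z$ is symplectic and $Y_s\in\Lie\mathcal Z$ is skew-adjoint. Both are polynomials in $\psi(\lambda_s)$, so they commute with $\mathcal Z$.

Let $\mathcal K$ be a $\theta$-stable maximal compact subgroup of $\mathcal Z$. It contains $b_s$, which generates a relatively compact central subgroup. By Step 2 we have $b_s\in\mathcal Z^0\ker R$. Since $\mathcal K$ meets every component of $\ker R$, it follows that $R(b_s)\in R(\mathcal K\cap\mathcal Z^0)=R(\mathcal K^0)$.

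The elements of $\Lie\mathcal K$ are semisimple, so by Step 1 the self-adjoint ones are killed by $R$. Hence $R(\mathcal K^0)=R(\mathcal K')$, where $\mathcal K'$ is the identity component of the group of symplectic elements of $\mathcal K$. The center of the connected compact group $R(\mathcal K')$ lies in each of its maximal tori. Lifting to a maximal torus of $\mathcal K'$, we find commuting skew-adjoint elements $X_s\in\Lie\mathcal K$ with $R(b_s)=R(e^{X_s})$.

\emph{Step 4: logarithms on $\lie j$.} The map $c_s=b_se^{-X_s}\in\mathcal K$ is a symplectic automorphism that is the identity on $\lie u_0$. So it commutes with $\ad\lie u_0$. It is semisimple with eigenvalues of modulus one. Let $E_s$ be its spectral projection for the eigenvalue $-1$, and let $W_s$ be the principal logarithm of $(1-2E_s)c_s$. These are real polynomials in $c_s$ that vanish on $\lie u_0$ and have image in $\lie j$. From $c_s^*=c_s^{-1}$ we get $E_s^*=E_s$ and $W_s^*=-W_s$. Since $W_s$ commutes with $\ad\lie u_0$ and $\lie j$ is abelian, $W_s$ is a derivation.

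All the operators $X_s,Y_s,W_s,E_s$ commute with each other and with $E$, and
\[
\psi(\lambda_s)=e^{X_s+Y_s+W_s}(1-2E_s).
\]
Let $\lie j_1,\dots,\lie j_m$ be the joint eigenspaces of the $E_s$ in $\lie j$. They are mutually orthogonal and stable under $\ad\lie u_0$, so they are abelian ideals. Define $\delta'(\lambda_s)=X_s+Y_s+W_s$, and let $\ell_k(\lambda_s)\in\{0,1\}$ be the eigenvalue of $E_s$ on $\lie j_k$. The asserted formula holds for the $\lambda_s$, and both sides are homomorphisms on $\Lambda$.
\end{proof}

\section{Twist Deformation}\label{sec:twist}

This section reduces the existence of twist star products to a classical problem and solves that problem on signed solvmanifolds. An action of $\lie g$ means a homomorphism $\phi$ from $\lie g$ to the Lie algebra of vector fields. The first proposition collects known results.

\begin{proposition}\label{prop:classical}
A symplectic manifold has a twist star product if and only if $\Pi=(\phi\otimes\phi)r$ for an $r$-matrix $r$ and an action $\phi$. In this case one can choose $\lie g$ finite-dimensional, $\phi$ injective and $r$ non-degenerate.
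\end{proposition}

\begin{proof}
For a twist star product, $r=(\mathcal F_1)_{21}-\mathcal F_1$ is an $r$-matrix, and the reduction of $\rhd$ modulo $\hbar$ maps it to $\Pi$, see \cite[Section~2]{BEWW}. Conversely, every $r$-matrix arises in this way from a twist \cite{Drinfeld}, see also \cite{ESW}. For the last statement, pass to the image of $\phi$ and then to the Etingof-Schiffmann subalgebra $\operatorname{im}r^\sharp$, in which $r$ is non-degenerate \cite[Proposition~2.5]{BEWW}.
\end{proof}

Left-invariant vector fields on $L$ need not descend to a signed solvmanifold. We repair this by enlarging the Lie algebra.

\begin{proposition}\label{prop:existence}
The Poisson bivector of a signed solvmanifold $\Gamma\backslash L$ is the image of an $r$-matrix.
\end{proposition}

\begin{proof}
Consider the real Lie algebra $\lie g=\lie l_0\ltimes\bigoplus_k(\lie j_k\otimes_\R\C)$ with abelian second factor and
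\[
[x,y\otimes z]=[x,y]\otimes z+y\otimes\big(\pi\I\,\D\chi_k(x)\,z\big),\qquad x\in\lie l_0,\ y\in\lie j_k,\ z\in\C.
\]
Write $x^L$ for left-invariant vector fields and put
\[
\phi(x)=x^L,\qquad\phi(y\otimes z)=\operatorname{Re}\big(ze^{\pi\I\chi_k}\big)\,y^L.
\]
This is an action on $L$, because $x^L\chi_k=\D\chi_k(x)$ and $y^L\chi_l=0$ for all $l$. The map $T_\gamma$ preserves $x^L$ and multiplies both $y^L$ and $e^{\pi\I\chi_k}$ by $(-1)^{\chi_k(\gamma)}$. So $\phi$ descends to $\Gamma\backslash L$.

Equip $\lie g$ with the orthogonal sum of $\Omega|_{\lie l_0}$ and the forms $\Omega(y,y')\operatorname{Re}(z\bar z')$ on $\lie j_k\otimes\C$. By \eqref{eq:closed}, $\lie l_0$ acts on $\lie j_k$ by skew-adjoint maps, hence also on $\lie j_k\otimes\C$. So this form is closed, and it corresponds to an $r$-matrix $r$. Let $r_0,r_1,\dots,r_m$ be the bivectors corresponding to $\Omega$ on $\lie l_0,\lie j_1,\dots,\lie j_m$. Using the orthonormal basis $1,\I$ of $\C$ we find
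\[
(\phi\otimes\phi)r=r_0^L+\sum_k\big(\cos^2(\pi\chi_k)+\sin^2(\pi\chi_k)\big)r_k^L=\Pi.\qedhere
\]
\end{proof}

\section{$r$-Matrices that lead to Solvmanifolds}\label{sec:main}

We now connect the previous sections. Let $(M,\omega)$ be connected and compact, let $\lie g$ be a finite-dimensional Lie algebra of vector fields on $M$, and let $r$ be a non-degenerate $r$-matrix on $\lie g$ with image $\Pi$. Denote the corresponding symplectic form by $\Omega$. As shown in \cite{Weber,BEWW}, the simply connected group $G$ acts transitively on $M$. With our convention it acts from the right. So $M=H\backslash G$, and the left-invariant bivector $r^L$ projects to $\Pi$. The standing assumptions of Section~\ref{sec:trans} hold.

Let $\lie h_x$ be the isotropy algebra at $x\in M$. Its annihilator in $\lie g^*$ is $T_x^*M$, and the restriction of $r$ to this space is $\Pi_x$. Since $\Pi_x$ is non-degenerate,
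\begin{equation}\label{eq:nondeg}
\lie h_x\cap r^\sharp(T_x^*M)=0.
\end{equation}
As $r^\sharp(T_x^*M)=\lie h_x^\perp$, this says that $\Omega$ is non-degenerate on $\lie h_x$.

\subsection{The Lie Algebra is Solvable}

\begin{theorem}\label{thm:solvable}
The Lie algebra $\lie g$ is unimodular and solvable.
\end{theorem}

\begin{proof}
Let $\tau(\xi)=\tr\ad\xi$, and let $\kappa_x(\xi)=(\Div\xi)(x)$ be the divergence with respect to the Liouville form of $M$. Put $\zeta=\frac12\sum r^{ij}[e_i,e_j]$. The Hamiltonian vector field $X_f=\sum r^{ij}(e_if)e_j$ has zero divergence, so
\[
0=\sum r^{ij}\big(e_je_if+(e_if)\Div e_j\big)=-\zeta f+\sum r^{ij}(\Div e_j)\,e_if
\]
for all $f$. This means that $\zeta+r^\sharp\kappa_x\in\lie h_x$. The same computation applies to the left-invariant vector fields on $(G,\Omega)$. There the isotropy algebras vanish and $\Div\xi^L=-\tau(\xi)$, so $\zeta=r^\sharp\tau$. We obtain
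\[
r^\sharp(\kappa_x+\tau)\in\lie h_x.
\]

For $\xi\in\lie h_x$, the linearization of $\xi$ at its zero $x$ is $-\ad\xi$ on $\lie g/\lie h_x$. Hence $(\kappa_x+\tau)(\xi)=\tr(\ad\xi|_{\lie h_x})$. This is zero by Proposition~\ref{prop:isotropy}, because $\lie g$ is symplectic and so has no non-zero semisimple ideal. Thus $\kappa_x+\tau\in T_x^*M$, and \eqref{eq:nondeg} gives $\kappa_x=-\tau$ for all $x$.

So every $\xi\in\lie g$ has constant divergence $-\tau(\xi)$. Integrating over $M$ yields $\tau=0$. Solvability follows from Theorem~\ref{thm:chu}.
\end{proof}

\subsection{The Structure of the Manifold}

The isotropy algebra $\lie h$ may be non-zero, so Theorem~\ref{thm:solvable} does not yet exhibit $M$ as a quotient of a group by a discrete group. We change the product twice: once to make $H^0$ normal, and once more after dividing by it.

\begin{theorem}\label{thm:structure}
$(M,\omega)$ is symplectomorphic to a signed solvmanifold.
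\end{theorem}

\begin{proof}
Take $p\colon G\to V=G/N$, $\lie c$ and $\delta$ from Lemma~\ref{lem:shadow}. By Theorem~\ref{thm:mostow} we have $\lie h\subseteq\lie n$, and $\Lambda=p(H)$ is a lattice in $V$. Put $K=G_{-\delta}$, so that $G=K_\delta$. We write a dot for the product of $K$ and $*$ for that of $G$. They are related by \eqref{eq:mod}, and they agree whenever the left factor lies in $N$.

\emph{Step 1: $\lie h$ is an ideal of $\lie k$.} Let $\lambda\in\Lambda$ and choose $c\in\lie c$ with $pc=\lambda$. In $G$ we have $\exp c\in NH$. By Lemma~\ref{lem:normalizer}, $e^{\ad c}$ therefore preserves $\lie h$, where $\ad$ refers to $\lie g$. Then $\lie h$ is also preserved by the semisimple part $e^{\delta(\lambda)}$ of this map and by the logarithm $\ad c-\delta(\lambda)$ of its unipotent part. For $h\in\lie h$ and $x\in\lie n$ we get
\[
[c,h]_{\lie k}=[c,h]-\delta(\lambda)h\in\lie h,\qquad[x,h]_{\lie k}=[x,h]\in\lie h.
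\]
Such elements $c$ and $x$ span $\lie k$.

\emph{Step 2: dividing by $H^0$.} By \eqref{eq:nondeg} the space $\lie u=\lie h^\perp$ is a complement of $\lie h$, and by Step 1 it is a subalgebra of $\lie k$. So $K=H^0\rtimes U$ with $U$ simply connected. The projection $Q\colon\lie k\to\lie u$ along $\lie h$ is a self-adjoint Lie algebra homomorphism. Define
\[
\psi(v)=Q\,e^{\delta(v)}|_{\lie u},\qquad v\in V.
\]
This is an analytic family of Lie algebra endomorphisms of $\lie u$ with $\psi(0)=1$, $\psi(v)^*=\psi(-v)$ and $p\circ\psi(v)=p$. For $\lambda\in\Lambda$ the map $e^{\delta(\lambda)}$ is semisimple and symplectic and preserves $\lie h$, so it commutes with $Q$. Hence all hypotheses of Proposition~\ref{prop:signs} are satisfied.

The cosets $H^0*g$ and $H^0\cdot g$ coincide, so the covering space $H^0\backslash G$ of $M$ is identified with $U$. The bivector $r^L$ is the same for $G$ and $K$, and it projects to the left-invariant bivector $(Q\otimes Q)r$ on $U$. Hence the pull-back of $\omega$ to $U$ is the left-invariant form $\Omega|_{\lie u}$.

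The deck group $H/H^0$ acts by left multiplication in $G$, and each of its elements has a unique representative $\gamma\in H\cap U$. By \eqref{eq:mod} this element acts on $U$ by
\begin{equation}\label{eq:deck}
u\longmapsto\gamma\cdot\psi(p(\gamma))(u),
\end{equation}
where $\psi(p(\gamma))$ is integrated to an automorphism of $U$.

\emph{Step 3: the group $L$.} Apply Proposition~\ref{prop:signs} and put $L=U_{\delta'}$, $\lie l_0=\lie u_0$ and $\chi_k=\ell_k\circ p$. The group $L$ is simply connected and has the same left-invariant symplectic form as $U$. It is solvable, because $[\lie l,\lie l]$ lies in the nilpotent subalgebra $\lie u\cap\lie n$, on which the bracket is unchanged. The $\lie j_k$ lie in $\ker p$ and are $\delta'$-stable, so they are abelian ideals of $\lie l$ on which all $\D\chi_l$ vanish. The automorphisms $\varepsilon_k$ of $U$ commute with $\delta'$ and preserve $p$, so they are also the corresponding automorphisms of $L$. Finally, the numbers $\chi_k(\gamma)$ are integers, and \eqref{eq:deck} becomes
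\[
u\longmapsto\gamma\cdot e^{\delta'(p(\gamma))}\Big(\big(\varepsilon_1^{\chi_1(\gamma)}\cdots\varepsilon_m^{\chi_m(\gamma)}\big)(u)\Big).
\]
By \eqref{eq:mod} this is the map $T_\gamma$ of the group $L$. So $M$ is the quotient of $L$ by a properly discontinuous group of maps \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:classical} shows that i.) and ii.) are equivalent, and that ii.) leads to the setting of this section. Theorem~\ref{thm:structure} then gives iii.). The implication from iii.) to ii.) is Proposition~\ref{prop:existence}.
\end{proof}

\begin{corollary}\label{cor:topology}
Let $(M,\omega)$ be connected and compact with a twist star product. Then $M$ is a solvmanifold, its universal cover is diffeomorphic to a vector space, and $\pi_1(M)$ is torsion-free and polycyclic. Moreover, $(M,\omega)$ has a finite Galois cover, with group a power of $\Z/2$, that is the quotient of a solvable symplectic Lie group by a lattice. In particular, the Euler characteristic and the signature of $M$ vanish.
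\end{corollary}

\begin{proof}
By Theorem~\ref{thm:solvable}, $M$ is a solvmanifold, so $\pi_1(M)$ is polycyclic. The universal cover is the simply connected solvable group $L$, so $M$ is aspherical and $\pi_1(M)$ is torsion-free. The $T_\gamma\in\Gamma$ for which all $\chi_k(\gamma)$ are even are left translations. They form the kernel of a homomorphism $\Gamma\to(\Z/2)^m$, and the corresponding cover is parallelizable.
\end{proof}

\section{Obstructions and Examples of Twist Star Products}\label{sec:ex}

Corollary~\ref{cor:topology} excludes every connected compact symplectic manifold of positive dimension whose fundamental group is finite or contains a non-abelian free group, and every one with $\pi_2\neq0$. We now make the classification explicit in dimension four, test its sharpness, and pass to complex coefficients.

\subsection{Four-Manifolds}

\begin{theorem}\label{thm:four}
A connected closed $4$-manifold carries a symplectic form with a twist star product if and only if it is diffeomorphic to an orientable $\mathbb T^2$-bundle over $\mathbb T^2$.
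\end{theorem}

\begin{proof}
Such a bundle is determined by the extension $1\to\Z^2\to\Gamma\to\Z^2\to1$ of fundamental groups, whose monodromy is a commuting pair $A_1,A_2\in\mathrm{SL}(2,\Z)$, see \cite{SF}. We realize every such extension by a bundle that is a signed solvmanifold.

If $A_1$ and $A_2$ are unipotent, then $\Gamma$ is a lattice in its Malcev completion $L$, and $\Gamma\backslash L$ is the required bundle. For every $4$-dimensional nilpotent Lie algebra, $\lie l^*$ has a basis with $\D e^1=\D e^2=0$, $\D e^3\in\R\,e^1\wedge e^2$ and $\D e^4\in\R\,e^1\wedge e^3$. The form $e^1\wedge e^4+e^2\wedge e^3$ is then symplectic.

Otherwise some $A_s-1$ is invertible over $\R$. Then $H^2(\Z^2,\R^2)=0$, and $\Gamma$ embeds as a lattice in $\R^2\rtimes\Z^2$. The centralizer of a non-central element of $\mathrm{SL}(2,\R)$ is $\{\pm1\}$ times a one-parameter group. So $A_s=(-1)^{a_s}e^{X_s}$ with $a_s\in\{0,1\}$ and commuting $X_s\in\lie{sl}(2,\R)$. Let $L=\R^2\rtimes\R^2$, where $(t_1,t_2)$ acts by $e^{t_1X_1+t_2X_2}$, with the sum of the two area forms. Let $\lie j_1$ be the normal factor and $\chi_1=a_1t_1+a_2t_2$. Then $\R^2\rtimes\Z^2$ acts on $L$ by maps \eqref{eq:T}, and $\Gamma\backslash L$ is the required bundle.

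Conversely, let $M$ have a twist star product. Its signature vanishes and $b_2^+\geq1$, so $b_2\geq2$. Its Euler characteristic vanishes, so $b_1\geq2$. Hence $\Gamma=\pi_1(M)$ maps onto $\Z^2$. The kernel $\Gamma'$ is torsion-free polycyclic of Hirsch length two, so it is $\Z^2$ or the Klein bottle group. From
\[
\R\cong H^4(\Gamma,\R)\cong H^2\big(\Z^2,H^2(\Gamma',\R)\big)
\]
we see that $\Gamma'=\Z^2$ and that the monodromy has determinant one. The first part provides a torus bundle with fundamental group $\Gamma$ and a twist star product. This bundle and $M$ are solvmanifolds by Corollary~\ref{cor:topology}, so they are diffeomorphic by Theorem~\ref{thm:mostow}.
\end{proof}

\subsection{The Role of the Signs}

\begin{example}
The signs are necessary. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and consider the torus bundle with fundamental group $\Gamma=(\Z^2\rtimes_{-A}\Z)\times\Z$. It has a twist star product by Theorem~\ref{thm:four}. Suppose $\Gamma$ were a lattice in a simply connected solvable group with nilradical $N$. Then $\Gamma\cap N$ is a lattice in $N$ by Theorem~\ref{thm:mostow}. It contains $[\Gamma,\Gamma]$, and it lies in the maximal nilpotent normal subgroup $\Z^2\times\{0\}\times\Z$ of $\Gamma$. So $N$ is abelian, and every element of $\Gamma$ acts on $\lie n$ as the exponential of a real operator. But the generator acting by $-A$ has the simple negative eigenvalues $-(3\pm\sqrt5)/2$ on $\lie n$. This is impossible for such an exponential.
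\end{example}

\begin{example}
The signs can not be replaced by an arbitrary group of symplectic involutions. A classical flat K\"ahler manifold is the quotient of $(\C/\Z[\I])^3$ by the free action of $(\Z/2)^2$ generated by
\[
z\mapsto(z_1+\tfrac12,\,-z_2,\,-z_3+\tfrac12),\qquad z\mapsto(-z_1,\,z_2+\tfrac12,\,-z_3).
\]
It has $b_1=0$. A compact solvmanifold of positive dimension has $b_1>0$, since it fibers over a torus of positive dimension \cite{Mostow}. So this quotient has no twist star product, although the covering torus has one.
\end{example}

\subsection{Complex Twists}\label{sec:complex}

A \emph{complex twist star product} is defined as in the introduction, with a complex Lie algebra acting on $C^\infty(M,\C)[[\hbar]]$. A factor $\I$ in the correspondence principle can be absorbed into $\hbar$, so this includes the twist star products of \cite{DW}. Proposition~\ref{prop:classical} holds over $\C$ with the same proof. However, $\lie g$ now consists of complex vector fields, and $M$ need not be homogeneous. The one-form used below is closely related to the flat connection that Boucetta \cite{Boucetta} attaches to an $r$-matrix.

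\begin{theorem}\label{thm:cobs}
Let $(M,\omega)$ be a connected symplectic manifold, not necessarily compact, with a real or complex twist star product. Then $\omega$ is exact on the universal cover of $M$. In particular, no simply connected compact symplectic manifold of positive dimension, such as $\mathbb{CP}^n$, has a twist star product for any Lie algebra.
\end{theorem}

\begin{proof}
Choose $\lie g$ and $r$ as in Proposition~\ref{prop:classical}. For a real function $f$ put
\[
s_f=\sum r^{ij}(e_if)\,e_j\in C^\infty(M,\lie g).
\]
The value $s_f(x)$ depends linearly on $\D f(x)$, and hence on the value at $x$ of $X_f=\{f,\cdot\}$. So $\sigma(X_f)=s_f$ defines a $\lie g$-valued one-form on $M$, and
\[
\Omega(\sigma(X_f),\sigma(X_g))=\{f,g\}=\omega(X_f,X_g).
\]
Using $[X_f,X_g]=X_{\{f,g\}}$ and the skew-symmetry of $r$ we compute
\begin{align*}
\D\sigma(X_f,X_g)&=X_fs_g-X_gs_f-s_{\{f,g\}}
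=\sum r^{ij}r^{kl}\big(([e_i,e_k]f)(e_jg)+(e_if)([e_j,e_k]g)\big)e_l,\\
[s_f,s_g]&=\sum r^{ij}r^{kl}(e_if)(e_kg)[e_j,e_l].
\end{align*}
The sum of the two lines is \eqref{eq:cyb} with its first two factors applied to $f$ and $g$. So it vanishes, and $\sigma$ satisfies the Maurer-Cartan equation.

Hence the lift of $\sigma$ to $\widetilde M$ is the pull-back of the Maurer-Cartan form under a smooth map $F\colon\widetilde M\to G$, where $G$ is the simply connected group of $\lie g$. The lift of $\omega$ is then $F^*\Omega$. The second homotopy group of any Lie group vanishes, so $H^2(G,\C)=0$. Thus the closed form $\Omega$ is exact on $G$, and so is $F^*\Omega$ on $\widetilde M$.
\end{proof}

The obstruction on the sphere therefore survives over $\C$. The one on the surfaces of higher genus does not.

\begin{theorem}\label{thm:csurf}
A connected closed symplectic surface $(\Sigma,\omega)$ has a complex twist star product if and only if its genus is at least one. In that case $\lie g$ can be taken abelian of dimension two.
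\end{theorem}

\begin{proof}
The sphere is excluded by Theorem~\ref{thm:cobs}. For positive genus, choose a complex structure compatible with the orientation. The canonical system has no base points, so there are holomorphic one-forms $\alpha,\beta$ without common zero. The closed complex one-forms $\eta_1=\alpha+\bar\beta$ and $\eta_2=\I(\bar\alpha-\beta)$ satisfy
\[
\eta_1\wedge\eta_2=\I\,\alpha\wedge\bar\alpha+\I\,\beta\wedge\bar\beta,
\]
which is a real positive area form. After rescaling, its integral equals that of $\omega$. By Moser's theorem \cite{Moser} we can pull back by a diffeomorphism and assume $\eta_1\wedge\eta_2=\omega$.

Let $Z_1,Z_2$ be the frame of the complexified tangent bundle dual to $\eta_1,\eta_2$. These vector fields commute because the $\eta_i$ are closed, and $\Pi=Z_1\otimes Z_2-Z_2\otimes Z_1$. The twist $\mathcal F=\exp(-\hbar\,Z_1\otimes Z_2)$ therefore induces the star product
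\[
f\star g=\sum_{k=0}^\infty\frac{\hbar^k}{k!}\,(Z_1^kf)(Z_2^kg),
\]
which deforms $\omega$.
\end{proof}

\end{document}
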